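# Global and Individualized Community Detection in Multilayer Networks with Many Communities and Arbitrary Inhomogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an inhomogeneous multilayer block model, the labels of each layer are a random perturbation of one global assignment. Chen, Liu and Ma found the minimax exponents for estimating the global and layer-wise assignments when there are two equal communities and the perturbation vanishes. We allow any fixed number of unequal communities, general block matrices, any number of layers, and perturbations of any strength. We bound both minimax risks from below by the error of classifying one node when the others are labeled. We bound them from above, up to a factor $1-\gamma$ in the exponent, by the same error with a fraction $\gamma$ of the nodes removed. No initializer or signal condition is assumed, and we show that the removal of nodes cannot be avoided in general. For planted partitions with vanishing flipping probabilities we obtain explicit sharp exponents and attain them in polynomial time. We also obtain sharp exponents for flipping probabilities tending to $1/2$.

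## 1 Introduction

Relations among the same individuals are often recorded in several networks, whose groups are similar but not identical. The inhomogeneous multilayer stochastic block model [6, 17] describes this situation. We study it in the following general form.

Fix $K\ge2$, and let $n$ nodes carry global labels $z\in[K]^n$. Layer $\ell\in[L]$ has a stochastic matrix $T^\ell$ and a symmetric matrix $B^\ell$. Its labels, and then its edges, are drawn independently:
$$x^\ell_i\sim T^\ell(z_i,\cdot),\qquad A^\ell_{ij}=A^\ell_{ji}\sim\mathrm{Bern}\big(B^\ell_{x^\ell_ix^\ell_j}\big)\quad(i<j).$$
Only the edges are observed. There are two tasks:

1. *Global estimation* of $z$.
2. *Individualized estimation* of $x^k$, for a given layer $k$.

To treat them together, add an empty layer $0$ with $T^0=I$ and $B^0=0$, so that $x^0=z$. The matrices $T^\ell,B^\ell$ are known and may depend on $n$, as may $L$.

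**Assumption 1.** For a constant $\alpha\in(0,1/K]$, every global community has at least $\alpha n$ nodes and every entry of $B^\ell$ is at most $1-\alpha$. Moreover $T^\ell_{aa}\ge\alpha$, and $\alpha\rho_\ell\le T^\ell_{ab}\le\rho_\ell$ for $a\ne b$, for some $\rho_\ell\in[0,1]$.

The main example is the *planted partition* model. There $B^\ell$ equals $p_\ell$ on the diagonal and $q_\ell$ off it, and $T^\ell_{ab}=\rho_\ell/(K-1)$ for $a\neq b$, with $\rho_\ell\le 1-1/K$.

Chen, Liu and Ma [6] determined both minimax exponents for two asymptotically equal communities and a common $\rho=o(1)$. They assumed $C_1q_\ell\le p_\ell\le C_2q_\ell$ with $C_1>1$, growth conditions on $L$, and a consistent initializer. For constant $\rho$ or unequal sizes they gave bounds that need not match. For $K>2$ they gave an algorithm without guarantees.

### 1.1 Main Contributions

**The whole parameter range.** Let $\mathcal R_k$ be the minimax risk for $x^k$. Let $r_k(\mathcal M)$ be the error of classifying one new node when the others are labeled, for the least favorable community sizes in $\mathcal M$. Under Assumption 1 alone, for every $\gamma>0$ and all $n\ge n_0$,
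$$c\,r_k(\mathcal M)-\varepsilon_k\ \le\ \mathcal R_k\ \le\ C\,r_k\big((1-\gamma)\mathcal M\big)^{1-\gamma}+\varepsilon_k .\tag{1}$$
Here $\varepsilon_0=0$ and $\varepsilon_k\le Ke^{-\alpha^2n/8}$. The constants depend only on $(K,\alpha,\gamma)$ (Theorems 2.2 and 4.1).

**Explicit exponents.** For planted partitions with $\max_\ell\rho_\ell\to0$, we find the sharp exponents for every $K$ and all community sizes, and attain them in polynomial time (Theorem 4.2). This contains the rates of [6] and removes the side conditions listed above. We also evaluate the exponent in two regimes with $\rho_\ell\to1/2$ (Theorem 4.3).

**Removing nodes is necessary.** One would like to replace $(1-\gamma)\mathcal M$ by $\mathcal M$ in (1). This is false: the supervised error can tend to zero while no estimator is consistent (Theorem 4.4).

The estimator behind (1) takes exponential time. We prove computational efficiency only in the setting of Theorem 4.2. We also do not decide whether the removal of nodes is ever needed for symmetric planted partitions.

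### 1.2 Related Work

The reduction of community detection to a one-node test comes from work on single networks [2, 7, 22]; see [14] for a recent treatment of general block matrices. Multilayer networks with shared labels are covered by [16, 20]. For the inhomogeneous two-block model, [8, 21] study weak recovery with few layers, where the error does not vanish. The closest work is [6].

We use several known ideas:

- Leave-out initialization and refinement follow [6, 7].
- Smoothed likelihood ratios are in the spirit of [4, 11], and square-root likelihood bounds in that of [5, 23].
- Lemma 2.1 adapts [19], Lemma 3.2 adapts [12], and the efficient initializer follows [9].
- Theorem 4.3 uses information percolation [1, 18] and self-avoiding paths [10]. Its second term parallels the Gaussian mixture rate of [15].
- Theorem 4.4 exploits the discontinuous transition of [13], through a truncated moment as in [3].

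### 1.3 Paper Organization

Section 2 gives the lower bound, Section 3 the algorithm, and Section 4 its performance. The proofs are in the appendices.

### 1.4 Notation

For measures on a finite set, write
$$\|P\wedge Q\|=\sum\min(P,Q),\quad h^2(P,Q)=\sum(\sqrt P-\sqrt Q)^2,\quad \phi_t(P,Q)=\sum P^{1-t}Q^t,\quad D_t=-\log\phi_t .$$
A number in place of a law denotes a Bernoulli law. The overlap $\|P\wedge Q\|$ cannot decrease under a common randomization. For probability laws and $0<t<1$ we use the standard facts
$$\phi_{1/2}=1-\tfrac12h^2,\qquad \min(t,1-t)\,h^2\le1-\phi_t\le h^2,\qquad \tfrac12\phi_{1/2}^2\le\|P\wedge Q\|\le\phi_t.\tag{2}$$
If $p,q\le1-\alpha$, then $\|p\wedge q\|\ge\alpha$, and so $D_t(p,q)\le(1-\phi_t(p,q))/\alpha$.

Put $J_\ell=\log(1/\rho_\ell)$, with $\infty\cdot0=0$, and
$$s_\ell(a,b)=n\sum_{u\in[K]} h^2(B^\ell_{au},B^\ell_{bu}),\qquad g_\ell(a,b)=\min\{s_\ell(a,b),J_\ell\}.$$
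We write $A_V$ for all layers restricted to a node set $V$, $\mathbf n(z)$ for the vector of community sizes, $d_{\rm H}$ for Hamming distance, and $\Theta(x)_{ij}=1\{x_i=x_j\}$. Unless stated otherwise, $C,c>0$ depend only on $(K,\alpha,\gamma)$.

## 2 Fundamental Limits

**Parameter space and loss.** Let $\mathcal M$ be a nonempty set of integer vectors with sum $n-1$ and entries at least $\alpha n$. The parameter space consists of all $z$ with $\mathbf n(z)=\mathbf m+e_a$ for some $\mathbf m\in\mathcal M$ and $a\in[K]$. For $K=2$, this covers the parameter space of [6] whenever that space contains two different sizes. Define
$$\mathcal L(\hat x,x)=\frac1n\min_{\sigma}d_{\rm H}(\sigma\hat x,x),\qquad \mathcal R_k=\inf_{\hat x}\sup_z\mathbb E_z\mathcal L(\hat x,x^k),$$
where $\sigma$ ranges over permutations of $[K]$. Let $\varepsilon_k$ be the largest probability, over $z$, that some community of $x^k$ has fewer than $\alpha^2n/2$ nodes. Then $\varepsilon_0=0$, and Chernoff's bound gives $\varepsilon_k\le Ke^{-\alpha^2n/8}$.

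**An idealized setup.** Let $V$ contain $\lfloor m_a\rfloor$ nodes of known global label $a$, for each $a$, and add a new node $0$. We observe $A_{V\cup\{0\}}$ and $x^k_V$. Let $P_{a,a'}$ be the law of this observation when $z_0=a$, restricted to the event $x_0^k=a'$. Define
$$r_k(\mathbf m)=\max_{a,\,b,\,a'\ne b'}\|P_{a,a'}\wedge P_{b,b'}\|,\qquad r_k(\tau\mathcal M)=\max_{\mathbf m\in\mathcal M}r_k(\tau\mathbf m).$$
This is positive and nonincreasing in $\mathbf m$. For $k=0$ it is the optimal sum of errors in testing between the hardest two values of $z_0$. The layer labels of $V$ then remain hidden.

**Lemma 2.1 (Tightness of the Chernoff bound).** *Let $\gamma\in(0,1/8)$ and $w,w'\in(0,1]$. Let $P=\otimes_iP_i$ and $Q=\otimes_iQ_i$ with $\|P_i\wedge Q_i\|\ge c_0$. Put $\Psi=\max_{t\in[\gamma,1-\gamma]}-\log\{w^{1-t}w'^t\phi_t(P,Q)\}$. Then*
$$\|wP\wedge w'Q\|\ge c(\gamma,c_0)\,e^{-\Psi/(1-2\gamma)}.$$

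*Proof.* See Appendix D.

**Theorem 2.2 (Minimax lower bound).** *Under Assumption 1, for $n\ge4/\alpha^2$ and $0\le k\le L$,*
$$\mathcal R_k\ge\frac{\alpha}{2(K+2)}\,r_k(\mathcal M)-\varepsilon_k .$$

*Proof.* See Appendix A.1.

## 3 A Two-Stage Algorithm

Fix the target $k$ and $\gamma\in(0,1/8)$. For each pair of nodes $\{i,i'\}$, we fit the model on $W=[n]\setminus\{i,i'\}$. We then classify $i$ and $i'$ and record whether their labels agree. This estimates $\Theta(x^k)$ without any alignment of labels.

### 3.1 Ingredients

The first ingredient is a log-likelihood ratio that tolerates errors in Hellinger distance.

**Lemma 3.1 (Smoothed score).** *Let $c_0\in(0,1)$ and $\xi=\gamma c_0$. There are $\eta\in(0,1/2)$ and $C_0$, depending only on $(\gamma,c_0)$, such that the function*
$$v(\hat P,\hat Q)=\log\frac{(1-\eta)\hat Q+\eta\hat P}{(1-\eta)\hat P+\eta\hat Q}\qquad(\log\tfrac00=0)$$
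*satisfies, for all laws $P,Q,\hat P,\hat Q$ and all $t\in[\gamma,1-\gamma]$,*
$$\mathbb E_Pe^{tv(\hat P,\hat Q)}\le\{(1-\xi)\phi_t(P,Q)+\xi\}\exp\{C_0h^2(P,\hat P)+C_0h^2(Q,\hat Q)\}.$$
*Moreover, $(1-\xi)\phi+\xi\le\phi^{1-\gamma}$ for $\phi\in[c_0,1]$.*

*Proof.* See Appendix D.

Let $M$ be a large constant, fixed in the proofs. Write $(v_1,C_1,\xi_1)$ for the objects obtained with $c_0=\frac\alpha2e^{-M/\alpha}$, and $(v_2,C_2)$ for those obtained with $c_0=\alpha$.

The second ingredient is a decision rule. It takes a set of layers $S\ni k$ and statistics $Y^\ell_{ab}=-Y^\ell_{ba}$ of the new node's edges in layer $\ell$. Consider pairs $(a,a')$ of a global label and a layer-$k$ label, with $a'=a$ if $\rho_k=0$. Set
$$\Lambda_{aa',bb'}=J_k\big(1\{a'\ne a\}-1\{b'\ne b\}\big)+Y^k_{a'b'}+\sum_{\ell\in S\setminus\{k\}}[Y^\ell_{ab}]_{J_\ell}+\sum_{\ell\notin S}Y^\ell_{ab},\tag{3}$$
where $[\,\cdot\,]_J$ clips to $[-J,J]$. The pair $(a,a')$ *wins* if $\Lambda_{aa',bb'}<0$ whenever $b'\ne a'$. By antisymmetry all winners share the same $a'$. The rule outputs it, or outputs $1$ if there is no winner.

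The third ingredient turns a matrix $\hat\Theta$ into labels. Choose $K$ of its rows as centers so as to minimize the sum of squared distances from each row to its nearest center. Label each node by its center. We call this *rounding*; for fixed $K$ it takes polynomial time.

**Lemma 3.2 (Rounding).** *If all communities of $x$ have at least $\alpha'n$ nodes, rounding gives $\mathcal L(\hat x,x)\le18\|\hat\Theta-\Theta(x)\|_F^2/(\alpha'n)^2$.*

*Proof.* See Appendix D.

### 3.2 Stage I: Initialization

**Algorithm 1** takes a level $E\ge0$. Let $S$ consist of $k$ and, for each $a\ne b$, the $\lceil8E/(\alpha^2M)\rceil$ layers with the largest $g_\ell(a,b)$ (all layers if there are fewer). Let $\beta$ be the least integer with $K(1-\alpha/2)^\beta\le1/20$, and put
$$N=\Big\lfloor\frac{\gamma\alpha n}{2\beta}\Big\rfloor,\qquad d_1=\frac{40(n\log K+E)}N,\qquad d_2=\frac{40(4n|S|\log K+E)}N .$$
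Let $\hat z$ maximize the likelihood $\mathbb P_{z'}(A_W)$ over $z'\in[K]^W$. Let $\hat x^S$ maximize $\mathbb P_{\hat z}(A_W,\,x^S_W=\cdot\,)$.

For $V\subset W$, define $\mathbf P(V,z',a)=(P^\ell)_{\ell\notin S}$ as follows. The law $P^\ell$ is that of the layer-$\ell$ edges from a new node of global label $a$ to $V$, conditional on $A_V^\ell$, when $V$ has global labels $z'_V$. It is arbitrary if the conditioning event is null. Give these tuples the metric $H$ with $H^2=\sum_{\ell\notin S}h^2$.

The natural plug-in $\mathbf P(V,\hat z,a)$ depends on data outside $V$. To limit this dependence, we move it to a short list determined by $A_V$.

- Let $\nu_V$ be the law of $\mathbf P(V,z',a)$ when $a$ is uniform and $z'\in[K]^V$ has probability proportional to $\mathbb P_{z'}(A_V)^{1/2}$.
- Call a tuple *heavy* if its closed ball of radius $R=\sqrt{2d_1}$ has $\nu_V$-mass at least $e^{-d_1}$.
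- Let $\mathcal D_V$ be a maximal set of heavy tuples at mutual distances greater than $2R$. Their balls are disjoint, so $|\mathcal D_V|\le e^{d_1}$.

Let $\hat{\mathbf P}_a$ be the element of $\mathcal D_V$ nearest to $\mathbf P(V,\hat z,a)$, or any tuple if $\mathcal D_V$ is empty.

### 3.3 Stage II: Node-Wise Refinement

For each $V$, apply rule (3) to node $i$ with
$$Y^\ell_{ab}=v_1(\hat P^\ell_a,\hat P_b^\ell)(A^\ell_{iV})\quad(\ell\notin S),\qquad Y^\ell_{ab}=\sum_{j\in V}v_2\big(B^\ell_{a\hat x^\ell_j},B^\ell_{b\hat x_j^\ell}\big)(A^\ell_{ij})\quad(\ell\in S).\tag{4}$$
Do the same for $i'$. The set $V$ votes $1$ if the two outputs agree, and $0$ otherwise.

Let $\hat\Theta_{ii'}$ be the majority vote when $V$ is $W$ minus a uniform subset whose size is uniform on $\{\beta,2\beta,\dots,N\beta\}$. Set $\hat\Theta_{ii}=1$ and round $\hat\Theta$.

### 3.4 A Polynomial-Time Version

In a planted partition, $s_\ell(a,b)=s_\ell:=2nh^2(p_\ell,q_\ell)$ for all $a\neq b$. Put $g_\ell=\min(s_\ell,J_\ell)$ and $G=\sum_\ell g_\ell$.

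**Algorithm 2** forms, on $W$, the matrix with unit diagonal and off-diagonal entries
$$\bar A_{jj'}=\frac1G\sum_{\ell:\,p_\ell\ne q_\ell}g_\ell\,\frac{A^\ell_{jj'}-q_\ell}{p_\ell-q_\ell}.$$
It minimizes $\|X-\bar A\|_F^2$, to additive accuracy $1$, over positive semidefinite $X$ with unit diagonal, and rounds the solution to get $\hat z$. It then runs Stage II with the single set $V=W$ and with $S=\{k\}\cup\{\ell:s_\ell>M\}$. In every layer it uses the second formula of (4), with $\hat x^\ell=\hat z$.

## 4 Performance of the Two-Stage Algorithm

### 4.1 Minimax Upper Bound

**Theorem 4.1 (Minimax upper bound).** *For every $\gamma\in(0,1)$ there are $C$ and $n_0$, depending only on $(K,\alpha,\gamma)$, such that under Assumption 1, for all $n\ge n_0$, $L\ge1$ and $0\le k\le L$,*
$$\mathcal R_k\le C\,r_k\big((1-\gamma)\mathcal M\big)^{1-\gamma}+\varepsilon_k .$$

*Proof.* See Appendix B.

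For example, suppose $-\log r_0(\tau\mathcal M)/a_n\to e(\tau)$ on $(0,1]$, with $a_n\to\infty$. Then $e$ is monotone, and all limit points of $-\log\mathcal R_0/a_n$ lie in $[e(1-),e(1)]$. The supervised exponent is therefore the minimax exponent unless it jumps at the given network size.

### 4.2 Vanishing Flipping Probabilities

A *configuration* on $S$ is a tuple $\omega=(a,b,(a_\ell,b_\ell)_{\ell\in S})$ of labels such that $a_k\ne b_k$ and $(a_\ell,b_\ell)\in\{(a,b),(a,a),(b,b)\}$ for $\ell\ne k$. We also require the weights
$$w=\prod_{\ell:\,a_\ell\ne a}\rho_\ell,\qquad w'=\prod_{\ell:\,b_\ell\ne b}\rho_\ell$$
to be positive. Outside $S$ we put $(a_\ell,b_\ell)=(a,b)$.

For a planted partition, let $I^\ell_t(a,b)=m_aD_t(p_\ell,q_\ell)+m_bD_t(q_\ell,p_\ell)$ if $a\neq b$, and let $I_t^\ell(a,a)=0$. With $\omega$ ranging over configurations on all layers, define
$$\Psi_\omega(t)=\sum_\ell I^\ell_t(a_\ell,b_\ell)-\log(w^{1-t}w'^t),\qquad \mathcal E_k=\min_{\mathbf m\in\mathcal M}\ \min_\omega\ \sup_{0<t<1}\Psi_\omega(t).$$
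For global estimation this reads
$$\mathcal E_0=\min_{\mathbf m,\ a\ne b}\ \min_{S_0\sqcup S_1\sqcup S_2=[L]}\ \sup_{0<t<1}\Big\{\sum_{\ell\in S_0}I^\ell_t(a,b)+(1-t)\sum_{\ell\in S_1}J_\ell+t\sum_{\ell\in S_2}J_\ell\Big\}.\tag{5}$$

**Theorem 4.2 (Sharp exponents in polynomial time).** *Consider planted partitions satisfying Assumption 1, with $n\to\infty$ and $\max_\ell\rho_\ell\to0$. If $\mathcal E_k\to\infty$, then*
$$\mathcal R_k=\exp\{-(1+o(1))\mathcal E_k\},$$
*and Algorithm 2 attains this rate when $\gamma\to0$ slowly enough. If $\mathcal E_k=O(1)$, then $\liminf\mathcal R_k>0$.*

*Proof.* See Appendix C.1.

For two equal communities and a common $\rho$, the supremum in (5) is convex and even in $|S_1|-|S_2|$. It is therefore smallest when this difference is $0$ or $\pm1$, which gives the parity-dependent exponent of [6]. For $k\ge1$, the configurations with $a=b$ and with $a\ne b$ give the two terms of their individualized rate.

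With unequal $\rho_\ell$ and sufficiently strong layers, (5) becomes $\min_{S_1\sqcup S_2=[L]}\max(\sum_{S_1}J_\ell,\sum_{S_2}J_\ell)$. Thus the parity effect is the equal-weight case of a number partitioning problem.

### 4.3 Flipping Probabilities Near One Half

For $K=2$, put
$$\theta_\ell=1-2\rho_\ell,\qquad\lambda_\ell=\frac{n(p_\ell-q_\ell)^2}{(p_\ell+q_\ell)(2-p_\ell-q_\ell)},\qquad\Phi(s)=\mathbb E\tanh^2(s+\sqrt sZ),\quad Z\sim N(0,1).$$

**Theorem 4.3 (Nearly uninformative layer labels).** *Consider planted partitions satisfying Assumption 1, with two communities of size $(1+o(1))n/2$ and $\max_{\ell\in[L]}\theta_\ell\to0$. Suppose $[L]=L_-\sqcup L_+$, where $\lambda_\ell\le1-\alpha$ and $p_\ell/q_\ell\to1$ uniformly on $L_-$, and $\lambda_\ell\to\infty$ uniformly on $L_+$. Let*
$$\mathcal E=\frac12\sum_{\ell\in L_-}\frac{\theta_\ell^4\lambda_\ell}{1-\lambda_\ell}+\frac12\sum_{\ell\in L_+}\theta_\ell^2\,\Phi(n\theta_\ell^2).$$
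*If $\mathcal E\to\infty$, then $\mathcal R_0=\exp\{-(1+o(1))\mathcal E\}$. If $\mathcal E=O(1)$, then $\liminf\mathcal R_0>0$.*

*Proof.* See Appendix C.2.

A layer below the Kesten–Stigum threshold $\lambda=1$ contributes at order $\theta^4$. A strong layer contributes $\theta^2/2$ when $n\theta^2\to\infty$. When $n\theta^2\to0$ it contributes only $n\theta^4/2$, because its two communities can no longer be matched to the global ones.

### 4.4 The Removal of Nodes Is Necessary

**Theorem 4.4 (Failure of the supervised bound).** *For some $\alpha>0$ there is a sequence of two-community models satisfying Assumption 1, with $n\to\infty$, such that $r_0(\mathcal M)\to0$ and $\liminf\mathcal R_0>0$.*

*Proof.* See Appendix A.2.

## Appendix A. Proofs of Lower Bounds

### A.1 Proof of Theorem 2.2

Take any estimator $\hat x$. After randomly permuting the nodes we may assume it is equivariant, and its maximal risk $\varrho$ does not increase.

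Guess $x_i^k$ by $x^k_j$, where $j\ne i$ is uniform in the estimated community of $i$; guess arbitrarily if there is no such $j$. An estimated community of size $s\ge2$ with $e$ misclustered nodes produces, on average, at most $e+(s-e)e/(s-1)\le2e$ wrong guesses. There are at most $K$ singleton communities. A singleton forces $n\mathcal L\ge1$ unless $x^k$ has a community of size at most one.

The expected number of wrong guesses is thus at most $(K+2)n\varrho+K\varepsilon_k$. Nodes with the same global label are exchangeable, so each guess is wrong with probability at most $(K+2)(\varrho+\varepsilon_k)/\alpha$.

Now fix $z_{-i}$ with sizes $\mathbf m\in\mathcal M$. The guess for $i$ is a decision rule in the idealized setup, and every value of $z_i$ lies in the parameter space. The error probabilities under $z_i=a$ and $z_i=b$ sum to at least $\|P_{a,a'}\wedge P_{b,b'}\|$ for any $a'\ne b'$. Hence $r_k(\mathbf m)\le2(K+2)(\varrho+\varepsilon_k)/\alpha$. ∎

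### A.2 Proof of Theorem 4.4

Fix a rational $\epsilon<1/2$ whose binary entropy satisfies $\mathsf h(\epsilon)<1/100$. Let $\nu=(\epsilon,1-\epsilon)$, $f(1)=\sqrt{(1-\epsilon)/\epsilon}$ and $f(2)=-1/f(1)$. Under $\nu$, the function $f$ has mean $0$ and variance $1$, and always $-1\le f(a)f(b)\le1/\epsilon$.

Fix a small $\theta$ with $\theta^2\le\epsilon$. Let $N=n-1\to\infty$ with $N\epsilon$ an integer, and let $\mathcal M=\{N\nu\}$. Take $L=\lceil\theta^{-3}\rceil$ layers with
$$T=\theta I+(1-\theta)\mathbf 1\nu^\top,\qquad B_{ab}=\tfrac12\big(1+\sqrt{\lambda/N}f(a)f(b)\big).$$
Assumption 1 holds with $\alpha=\epsilon/2$ and $\rho_\ell=1$. Constants in this proof depend only on $\epsilon$.

**Choice of $\lambda$.** Let $\Xi$ be the likelihood ratio of one layer on the $N$ labeled nodes against the uniform random graph. Let $\kappa(\lambda)=\mathbb E\log\Xi$ be the corresponding divergence. It equals the divergence conditional on the layer labels $x$, minus the mutual information between $x$ and the layer. Pinsker's inequality therefore gives
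$$\kappa(\lambda)\ge N\{\lambda/4-\mathsf h(\epsilon)\}-O(1).$$
Since $\kappa(0)=0$, by continuity we can choose $\lambda\le1/14$ with $\kappa(\lambda)=3\theta^4N$.

**The posterior has a large overlap with the truth.** Write $\Xi$ as an average over an independent copy $x'$ of $x$, and put $O=\sum_jf(x_j)f(x'_j)$. Let $\Xi_-$ be the part of this average with $O\le\epsilon N$. Integrating out the edges gives
$$\mathbb E\,\Xi_-\le\mathbb E\big[1\{O\le\epsilon N\}e^{\lambda O^2/(2N)}\big].$$
Here $O$ has mean $\theta^2N$ and variance at most $2N$, and its centered summands lie in $[-2,1/\epsilon]$. By Bernstein's inequality, $O'=(O-\theta^2N)1\{O\le\epsilon N\}$ satisfies $\mathbb P(|O'|\ge y)\le2e^{-y^2/(7N)}$ for all $y>0$. Hence $\mathbb Ee^{\lambda O'^2/N}\le3$ and $\mathbb E\,\Xi_-\le3e^{\theta^4N}$.

If $\lambda\le\epsilon^2/4$, Hoeffding's inequality would give the same bound for $\mathbb E\,\Xi$. That contradicts $\kappa=3\theta^4N$, so $\lambda>\epsilon^2/4$.

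Changing one edge changes $\log\Xi$ by $O(N^{-1/2})$. Changing one $x_j$ therefore changes $\mathbb E[\log\Xi\mid x]$ by $O(1)$. The Efron–Stein inequality gives $\operatorname{Var}\log\Xi=O(N)$, and so $\Xi_-/\Xi\to0$ in probability. Thus for a *posterior* draw $x'$ we have $O>\epsilon N$ with probability tending to one. Since $O\ge-N$, its mean is eventually at least $\epsilon N/2$.

**The supervised error is small.** With this posterior draw, let $Z=N^{-1/2}\sum_j(2A_{0j}-1)f(x_j')$. Then
$$\mathbb E[Z\mid z_0=a]=\theta f(a)\sqrt\lambda\,\mathbb EO/N,\qquad\mathbb E[Z^2\mid z_0=a]\le C.$$
By Cauchy–Schwarz, the laws of a layer under $z_0=1$ and $z_0=2$ satisfy $h^2\ge c\theta^2$. So $r_0(\mathcal M)\le e^{-c\theta^2L/2}\le e^{-c/(2\theta)}$.

**No estimator is consistent.** Let $z$ be uniform among labelings with sizes $N\nu+e_1$. Adding one node increases the divergence of a layer by $O(1)$. Hence $I(z;A)\le L(3\theta^4N+O(1))\le7\theta N$ for large $N$.

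The entropy of $z$ is $n\mathsf h(\epsilon)-o(n)$. Its conditional entropy given any estimator is at most $\log2+n\mathsf h(\mathbb E\mathcal L)$. Therefore $\mathsf h(\mathbb E\mathcal L)\ge\mathsf h(\epsilon)-7\theta-o(1)$. Letting $\theta\to0$ slowly with $N$ completes the proof. ∎

## Appendix B. Proofs of Upper Bounds

Let $\mathcal F$ be generated by $A_W$ and all layer labels on $W$. Given $\mathcal F$, the layers of a new node $0$ with a given global label are independent.

### B.1 The Decision Rule

For a configuration $\omega$ on $S$ and an $\mathcal F$-measurable $t=t_\omega\in[0,1]$, put
$$Z_\omega=w^{1-t}w'^t\prod_{\ell\in S}\mathbb E\big[e^{tY^\ell_{a_\ell b_\ell}}\mid\mathcal F,x_0^\ell=a_\ell\big]\prod_{\ell\notin S}\mathbb E\big[e^{tY^\ell_{ab}}\mid\mathcal F,z_0=a\big].$$

**Lemma B.1.** *Let $S'\subset S\setminus\{k\}$ be $\mathcal F$-measurable, with $\sum_{\ell\in S'}J_\ell\le d$. Given $\mathcal F$, the probability that the true pair $(z_0,x_0^k)$ does not win is at most*
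$$e^{2d}\sum_\omega K^{|S|1\{a\ne b\}}Z_\omega,$$
*where the sum is over configurations with $a_\ell=b_\ell$ on $S'$.*

*Proof.* Suppose $(z_0,x_0^k)=(a,a_k)$ and $\Lambda_{aa_k,bb_k}\ge0$ for some $b_k\ne a_k$. If $a=b$, only layer $k$ contributes to $\Lambda$, and Markov's inequality bounds the probability by $Z_\omega$.

If $a\ne b$, choose $(a_\ell,b_\ell)$ for $\ell\in S\setminus\{k\}$ to be

- $(b,b)$ if $x_0^\ell\ne a$;
- $(a,a)$ if $x_0^\ell=a$ and either $\ell\in S'$ or $Y^\ell_{ab}<-J_\ell$;
- $(a,b)$ otherwise.

In each case
$$[Y^\ell_{ab}]_{J_\ell}\le Y^\ell_{a_\ell b_\ell}+J_\ell\big(1\{a_\ell\ne a\}-1\{b_\ell\ne b\}\big)+2J_\ell1\{\ell\in S'\}.$$
So $\log(w'/w)+\sum_\ell Y^\ell_{a_\ell b_\ell}\ge-2d$.

For fixed $\omega$, the values of $x_0^S$ that can produce it have total probability at most $K^{|S|}w$. Each of them has $x_0^\ell=a_\ell$ on those layers of $S$ where $a_\ell\ne b_\ell$, and the other layers of $S$ contribute zero. Markov's inequality and a union bound finish the proof. ∎

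### B.2 The Error for One Pair

**Proposition B.2.** *The constant $M$ can be chosen so that, for $n\ge n_0$, we have $d_2\le C+\gamma E$ and the following holds. If all communities of $z$ have at least $\alpha n$ nodes and $J_k>d_2$, then Algorithm 1 satisfies*
$$\mathbb P\big(\hat\Theta_{ii'}\ne\Theta(x^k)_{ii'}\big)\le Ce^{2\gamma E}\Big\{e^{-E}+\operatorname*{ave}_V\,r_k(\mathbf n(z_V))^{1-3\gamma}\Big\},$$
*where the average is over the voting distribution.*

*Proof.* Order $W$, and split its last $N\beta$ nodes into consecutive batches $U_1,\dots,U_N$ of size $\beta$. Put $V_\tau=W\setminus(U_\tau\cup\dots\cup U_N)$ and $V_{N+1}=W$. For a uniform ordering and a uniform $\tau\in[N]$, the set $V_\tau$ has the voting distribution. It omits at most $\gamma\alpha n$ nodes of $[n]$.

**Step 1: three exponential inequalities.** Fix the ordering. For $z'\in[K]^W$, let
$$X_\tau(z')=\Big(\frac{\mathbb P_{z'}(A_{V_\tau})}{\mathbb P_z(A_{V_\tau})}\Big)^{1/2},\qquad\Delta_\tau(z')=\max_{j\in U_\tau}H^2\big(\mathbf P(V_\tau,z,z_j),\mathbf P(V_\tau,z',z'_j)\big).$$
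Given $A_{V_\tau}$, the layers are independent under both $z$ and $z'$. Their affinity $\phi_{1/2}$ can only increase when we keep just the edges from one node $j$ to $V_\tau$. Hence
$$\mathbb E[X_{\tau+1}(z')\mid A_{V_\tau}]\le X_\tau(z')e^{-\Delta_\tau(z')/2},\qquad\mathbb EX_1(z')\le1 .\tag{6}$$
Since $X_{N+1}(\hat z)\ge1$, iterating (6) and summing over $z'$ gives
$$\mathbb E\exp\Big\{\tfrac12\sum_\tau\Delta_\tau(\hat z)\Big\}\le K^n.\tag{7}$$

Next let $\mu_\tau=\sum_{z'}X_\tau(z')e^{-\Delta_\tau(z')/2}\big/\sum_{z'}X_\tau(z')$. By (6), the process $\sum_{z'}X_\tau(z')\prod_{\tau'<\tau}\mu_{\tau'}^{-1}$ is a supermartingale. Since $X_{N+1}(z)=1$,
$$\mathbb E\exp\Big\{\sum_\tau\log(1/\mu_\tau)\Big\}\le K^n.\tag{8}$$

Finally, define
$$\Gamma_\tau=\sum_{j\in U_\tau}\sum_{\ell\in S}\Big[J_\ell1\{x_j^\ell\ne z_j\}+J_\ell1\{\hat x_j^\ell\ne\hat z_j\}+\sum_{j'\in V_\tau}h^2\big(B^\ell_{x^\ell_jx^\ell_{j'}},B^\ell_{\hat x^\ell_j\hat x^\ell_{j'}}\big)\Big].$$
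By construction,
$$\mathbb P_{\hat z}(A_W,\hat x^S)\ge K^{-n|S|}\,\mathbb P_z(A_W)\ge K^{-n|S|}\,\mathbb P_z(A_W,x_W^S).$$
For any fixed values of $(x_W^S,\hat z,\hat x^S)$, Assumption 1 and (2) give
$$\sum_{A_W}\big\{\mathbb P_{\hat z}(A_W,\hat x^S)\,\mathbb P_z(A_W,x^S_W)\big\}^{1/2}\le\exp\Big\{-\tfrac12\sum_\tau\Gamma_\tau\Big\}.$$
There are at most $K^{n+2n|S|}$ such values, so
$$\mathbb E\exp\Big\{\tfrac12\sum_\tau\Gamma_\tau\Big\}\le K^{4n|S|}.\tag{9}$$

**Step 2: most votes are regular.** Call a pair (ordering, $\tau$) *regular* if
$$\Delta_\tau(\hat z)\le d_1,\qquad2\log(1/\mu_\tau)\le d_1,\qquad\Gamma_\tau\le d_2,$$
and $U_\tau$ contains every global label.

By Jensen's inequality, (7)–(9) remain true when the exponents are averaged over orderings. So, outside an event of probability $3e^{-E}$, the three nonnegative quantities above have averages at most $d_1/20$, $d_1/20$ and $d_2/20$. By the choice of $\beta$, at most $1/20$ of the batches miss a label. Outside that event, at least $4/5$ of the votes are therefore regular.

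**Step 3: a regular vote has accurate plug-ins.** Write $V=V_\tau$ and $\mathbf P_a=\mathbf P(V,z,a)$. Choose $j_a\in U_\tau$ with $z_{j_a}=a$, and set $\sigma(a)=\hat z_{j_a}$. From the definition of $\mu_\tau$,
$$e^{-d_1/2}\le\mu_\tau\le\int e^{-H^2(\mathbf P_a,\,\cdot\,)/2}\,d\nu_V\le\nu_V\{H(\mathbf P_a,\cdot)\le R\}+e^{-d_1}.$$
As $d_1\ge2\log2$, the tuple $\mathbf P_a$ is heavy, and so it lies within $2R$ of $\mathcal D_V$. It also lies within $R$ of $\mathbf P(V,\hat z,\sigma(a))$. Hence
$$H(\mathbf P_a,\hat{\mathbf P}_{\sigma(a)})\le4R.\tag{10}$$

Let $S'$ be the set of $\ell\in S$ such that $x_j^\ell\ne z_j$ or $\hat x^\ell_j\ne\hat z_j$ for some $j\in U_\tau$. Then $\sum_{S'}J_\ell\le d_2$, so $k\notin S'$. For $\ell\in S\setminus S'$ we have $x^\ell_{j_a}=a$ and $\hat x^\ell_{j_a}=\sigma(a)$. Therefore
$$\sum_{\ell\in S\setminus S'}\sum_{a}\sum_{j\in V}h^2\big(B^\ell_{ax_j^\ell},B^\ell_{\sigma(a)\hat x_j^\ell}\big)\le d_2.\tag{11}$$

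Form $Z_\omega$ with the statistics $Y^\ell_{\sigma(a)\sigma(b)}$ in place of $Y^\ell_{ab}$. If $\sigma$ is a bijection, this merely renames the labels in rule (3). Say that the vote *fails at $i$* if $\sigma$ is not a bijection or the true pair of $i$ does not win. Then
$$\mathbb P(\text{fails at }i\mid\mathcal F)\le e^{2d_2}K^{|S|}\sum_{\omega:\ a_\ell=b_\ell\text{ on }S'}Z_\omega.\tag{12}$$
For bijective $\sigma$ this is Lemma B.1. If $\sigma(a)=\sigma(b)$ with $a\ne b$, take the configuration equal to $(a,a)$ on $S'$ and to $(a,b)$ elsewhere. All its statistics vanish, so $Z_\omega\ge e^{-d_2}$ and (12) holds trivially.

**Step 4: removing the plug-ins.** Let $\bar P^\ell_a$ be the law of layer $\ell$ on $V\cup\{0\}$ when $z_0=a$. Define
$$\bar Z_\omega=\min_{t\in[\gamma,1-\gamma]}w^{1-t}w'^t\prod_{\ell\in S}\prod_{j\in V}\phi_t\big(B^\ell_{a_\ell x^\ell_j},B^\ell_{b_\ell x_j^\ell}\big)^{1-\gamma}\prod_{\ell\notin S}\big\{(1-\xi_1)\phi_t(\bar P_a^\ell,\bar P_b^\ell)+\xi_1\big\}.$$
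Let $t_\omega$ be the minimizer, which is a function of $x_V^S$.

For a regular vote and $\omega$ as in (12), Lemma 3.1 and (11) bound the factors of $Z_\omega$ with $\ell\in S$ by $e^{C_2d_2}$ times the double product above.

By (10), the product over $\ell\notin S$ is at most its sum over all pairs in $\mathcal D_V$ that lie within $4R$ of $\mathbf P_a$ and $\mathbf P_b$ respectively. This set of pairs depends only on $A_V$ and has at most $e^{2d_1}$ elements.

Now drop the indicator of regularity and condition on $(A_V,x_V^S)$. The new node's edges in the layers outside $S$ are then independent, with laws $\mathbf P_a=(P_a^\ell)$. By Lemma 3.1, each pair contributes at most
$$e^{64C_1d_1}\prod_{\ell\notin S}\{(1-\xi_1)\phi_t(P_a^\ell,P_b^\ell)+\xi_1\}.$$
These layers are independent of one another and of $x_V^S$, and $\mathbb E\phi_t(P^\ell_a,P^\ell_b)=\phi_t(\bar P_a^\ell,\bar P_b^\ell)$. We obtain
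$$\mathbb P(\text{regular and fails at }i)\le K^{|S|}e^{(2+C_2)d_2+(2+64C_1)d_1}\sum_\omega\mathbb E\bar Z_\omega.\tag{13}$$

**Step 5: comparison with the supervised error.**

*Case A: $g_\ell(a,b)\le M$ for all $\ell\notin S$.* We first check that $\|\bar P_a^\ell\wedge\bar P_b^\ell\|\ge\frac\alpha2e^{-M/\alpha}$ for these layers. This is trivial if $a=b$.

- If $J_\ell\le M$, the two laws share the component $x_0^\ell=a$, with mass at least $\alpha e^{-M}$.
- If $s_\ell(a,b)\le M$, keep only the components $x_0^\ell=a$ and $x_0^\ell=b$ respectively, and reveal $x_V^\ell$. By (2), the overlap is at least $\frac\alpha2e^{-s_\ell(a,b)/\alpha}$.

The last part of Lemma 3.1 and Lemma 2.1 now give $\bar Z_\omega\le C\|wP\wedge w'Q\|^{1-3\gamma}$. Here $P$ and $Q$ are the laws of $A_{V\cup\{0\}}$, given $x_V^S$, when $(z_0,x_0^S)$ equals $(a,(a_\ell))$ and $(b,(b_\ell))$ respectively.

These values of $x_0^S$ have probabilities at least $\alpha^{|S|}w$ and $\alpha^{|S|}w'$, and $a_k\ne b_k$. Forgetting $x^\ell_V$ for $\ell\ne k$ can only increase the overlap. Thus, by Jensen's inequality,
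$$\mathbb E\bar Z_\omega\le C\alpha^{-|S|}r_k(\mathbf n(z_V))^{1-3\gamma}.$$

*Case B: $g_\ell(a,b)>M$ for some $\ell\notin S$.* Then $S$ contains at least $8E/(\alpha^2M)$ layers with $g_\ell(a,b)>M$. Take $t=1/2$. The contributions of the layers to $\bar Z_\omega$ are independent and at most one.

Such a layer contributes at most $\sqrt{\rho_\ell}\le e^{-M/2}$ if $(a_\ell,b_\ell)\ne(a,b)$. Otherwise, since $\mathbb P(x_j^\ell=z_j)\ge\alpha$, its mean contribution is at most
$$\prod_{j\in V}\big\{1-\tfrac\alpha4h^2(B^\ell_{az_j},B^\ell_{bz_j})\big\}\le e^{-\alpha^2M/8}.$$
Hence $\mathbb E\bar Z_\omega\le e^{-E}$.

**Step 6: the constants.** There are at most $K^43^{|S|}$ configurations, and
$$|S|\le1+K^2\Big(1+\frac{8E}{\alpha^2M}\Big),\qquad d_1\le C_3\Big(1+\frac En\Big),\qquad d_2\le C_3\Big(|S|+\frac En\Big).$$
Neither $C_2$ nor $C_3$ depends on $M$. First choose $M$ so that $\{\log(3K/\alpha)+(2+C_2)C_3\}|S|\le C+\gamma E$. This fixes $C_1$. Then choose $n_0$ so that the terms in $E/n$ in the exponent of (13) total at most $\gamma E$. With these choices $d_2\le C+\gamma E$, and (13) is at most
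$$Ce^{2\gamma E}\{e^{-E}+r_k(\mathbf n(z_V))^{1-3\gamma}\}.$$

If the majority is wrong and $4/5$ of the votes are regular, then at least $3/10$ of the votes are regular and fail at $i$ or $i'$. Markov's inequality concludes the proof. ∎

### B.3 Proof of Theorem 4.1

Let $\gamma<1/8$ and $E=-\log r_k((1-\gamma)\mathcal M)$. Every voting set satisfies $r_k(\mathbf n(z_V))\le e^{-E}$.

If $J_k>d_2$, which is always so for $k=0$, then Proposition B.2 and Lemma 3.2 give $\mathcal R_k\le Ce^{-(1-5\gamma)E}+\varepsilon_k$.

If $J_k\le d_2$, apply Algorithm 1 to layer $k$ alone. Treat it as a model without flipping, use the same $E$, and put $\alpha^2/2$ in place of $\alpha$. Condition on $x^k$. Outside an event of probability $\varepsilon_k$, Proposition B.2 applies with $x^k$ in the role of $z$ and with the one-layer supervised error $r'(\mathbf n(x_V^k))$.

To bound $r'$, take $a=b$ in the definition of $r_k$. Every entry of $T^k$ is at least $\alpha\rho_k$, so
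$$\mathbb E\,r'(\mathbf n(x^k_V))\le K^2\alpha^{-1}e^{J_k}r_k(\mathbf n(z_V))\le Ce^{-(1-\gamma)E}.$$
Jensen's inequality and Lemma 3.2 give $\mathcal R_k\le Ce^{-(1-6\gamma)E}+\varepsilon_k$.

For general $\gamma\in(0,1)$, apply these bounds with $\gamma/8$ and use the monotonicity of $r_k$. ∎

## Appendix C. Proofs of the Explicit Rates

### C.1 Proof of Theorem 4.2

Write $\rho=\max_\ell\rho_\ell$ and $\Psi_\omega^*=\sup_t\Psi_\omega(t)$. By (2), for $a\ne b$ we have $I_t^\ell(a,b)\le Cs_\ell$ and $I^\ell_{1/2}(a,b)\ge cs_\ell$. Taking $t=1/2$ gives
$$\Psi^*_\omega\ge c\sum_{\ell:\,a_\ell\ne b_\ell}s_\ell+\tfrac12\log\frac1{ww'},\qquad\text{and}\qquad\Psi_\omega^*\ge cG\quad\text{if }a\ne b.\tag{14}$$
Three choices of $\omega$ give upper bounds on $\mathcal E_k$:

- With no flips, $\mathcal E_k\le C\sum_\ell s_\ell$.
- Flipping the layers $\ell\neq k$ with $s_\ell>J_\ell$ gives $\mathcal E_k\le C(G+n)$.
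- If $\rho_k>0$, taking $a=b$ gives $\mathcal E_k\le J_k+Cn$.

Also $\varepsilon_k\le2^n\rho_k^{\alpha n/2}$. Hence $\varepsilon_k\to0$ and eventually $\varepsilon_k\le e^{-2\mathcal E_k}$.

**Lower bound.** Take $\mathbf m$ and $\omega$ attaining $\mathcal E_k$, and reveal $x_V^\ell$ in every layer. Let $Q^\ell_u$ be the law of the new node's edges when $x_0^\ell=u$. If $a=b$, the layers $\ell\ne k$ have equal laws under both hypotheses and can be dropped. If $a\ne b$, treat each $\ell\ne k$ as follows.

- If $a_\ell\ne b_\ell$, the two laws arise from $Q_a^\ell$ and $Q_b^\ell$ by a common randomization. It substitutes a draw from $K^{-1}\sum_uQ_u^\ell$ with probability $K\rho_\ell/(K-1)$. Undo this randomization.
- If $a_\ell=b_\ell$, keep only the component $Q^\ell_{a_\ell}$. By (14), the number $f$ of these layers is at most $2\mathcal E_k/\log(1/\rho)$.

Each operation can only decrease the overlap. So $r_k(\mathbf m)\ge\alpha^{f+1}\mathbb E\|wP\wedge w'Q\|$, where $P=\otimes Q^\ell_{a_\ell}$ and $Q=\otimes Q^\ell_{b_\ell}$ over the layers with $a_\ell\ne b_\ell$.

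Apply Lemma 2.1 with the edges as factors. Its exponent satisfies
$$\Psi\le\mathcal E_k+\frac Cn\sum_{\ell:\,a_\ell\ne b_\ell}s_\ell\,d_{\rm H}(x_V^\ell,z_V).$$
By (14), the right side has mean at most $(1+C\rho)\mathcal E_k$. Jensen's inequality gives $r_k(\mathbf m)\ge c\exp\{-(1+o(1))\mathcal E_k/(1-2\gamma)\}$. Since $\gamma$ is arbitrary, Theorem 2.2 yields both lower bounds.

**Initialization.** Suppose $\mathcal E_k\to\infty$. Then $\sum_\ell s_\ell\to\infty$, and so $G\to\infty$. Fix $\delta\in(0,1)$. On $W$, the matrix $G\{\bar A-\Theta(z)\}$ is the sum of a centered edge term and the term $\sum_\ell g_\ell\{\Theta(x^\ell)-\Theta(z)\}$.

For the edge term, note that
$$s_\ell\le Cn(p_\ell-q_\ell)^2/\max(p_\ell,q_\ell)\le Cn|p_\ell-q_\ell|.$$
Its bilinear form at two fixed sign vectors is thus, given the labels, a sum of independent variables bounded by $Cn$, with total variance at most $Cn^3G$. Apply Bernstein's inequality and a union bound over $4^n$ pairs. The $\infty\to1$ norm of the edge term exceeds $\delta n^2G$ with probability at most $e^{-c\delta^2nG}$.

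The second term has $\infty\to1$ norm at most $2n\sum_\ell g_\ell d_{\rm H}(x^\ell,z)$. Since $g_\ell\le J_\ell$,
$$\mathbb E\exp\Big\{\tfrac12\sum_\ell g_\ell d_{\rm H}(x^\ell,z)\Big\}\le\exp\Big\{n\sum_\ell\rho_\ell(e^{g_\ell/2}-1)\Big\}\le e^{n\sqrt\rho\,G/2}.$$
So $\|\bar A-\Theta(z)\|_{\infty\to1}\le3\delta n^2$ with probability at least $1-2e^{-c\delta^2nG}$.

Grothendieck's inequality states that $|\langle F,X\rangle|\le2\|F\|_{\infty\to1}$ for every matrix $F$ and every positive semidefinite $X$ with unit diagonal. The fitted $X$ therefore satisfies
$$\|X-\Theta(z)\|_F^2\le2\langle\bar A-\Theta(z),X-\Theta(z)\rangle+1\le24\delta n^2+1 .$$
Let $\delta\to0$ slowly, and use Lemma 3.2 and $\mathcal E_k\le C(G+n)$. Outside an event of probability $e^{-\mathcal E_k}$, the estimate $\hat z$ differs from $z_W$ in $o(n)$ places, up to a permutation. Rule (3) and the matrices $B^\ell$ are permutation invariant, so we may take this permutation to be the identity.

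**Refinement.** Consider the edge to $j$ in the statistic $Y^\ell_{ab}$. If $x_0^\ell=a$ and $\hat z_j=x_j^\ell=z_j$, Lemma 3.1 bounds its moment generating function by $\phi_t(B^\ell_{az_j},B^\ell_{bz_j})^{1-\gamma}$. In every case, Lemma 3.1 with $P=Q$ bounds it by $e^{Cs_\ell/n}$. Thus, on the event that $\hat z$ is accurate,
$$\mathbb E[e^{tY^\ell_{ab}}\mid\mathcal F,x_0^\ell=a]\le\exp\Big\{-(1-\gamma)I^\ell_t(a,b)+Cs_\ell\Big(o(1)+\frac{d_{\rm H}(x^\ell_W,z_W)}n\Big)\Big\}.$$
For $\ell\notin S$ we have $s_\ell\le M$. Averaging over $x_0^\ell$ then multiplies this bound by at most $1+\rho(e^{Cs_\ell}-1)=e^{o(s_\ell)}$. In every layer $s_\ell\le4n$, so $\mathbb E\exp\{Cs_\ell d_{\rm H}(x^\ell_W,z_W)/n\}=e^{o(s_\ell)}$.

The function $\Psi_\omega$ is concave and nonnegative, so its maximum on $[\gamma,1-\gamma]$ is at least $(1-2\gamma)\Psi_\omega^*$. By (14), the mean of $Z_\omega$ on the event of accurate initialization is eventually at most $e^{-(1-4\gamma)\Psi_\omega^*}$.

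Apply Lemma B.1 with $S'=\emptyset$. At most $K^3$ configurations have $a=b$. The others number at most $K^43^{|S|}$, and by (14) each has $\Psi^*_\omega\ge cM(|S|-1)$. For $M$ large, each pair of nodes is thus misjudged with probability at most $Ce^{-(1-5\gamma)\mathcal E_k}$. Lemma 3.2 and a diagonal choice of $\gamma\to0$ finish the proof. ∎

### C.2 Proof of Theorem 4.3

Code the labels as $\pm1$. Fix a layer and omit its index; all estimates below hold along arbitrary sequences of layers, and hence uniformly.

In the idealized setup, let $x_0$ be uniform and let $\bar P$ be the resulting law of the layer. Put $\mu=\mathbb E[x_0\mid A]$ and $\chi(\mathbf m)=\mathbb E\mu^2$, which is nondecreasing in $\mathbf m$. The laws under $z_0=\pm1$ are $(1\pm\theta\mu)\bar P$, and $\mathbb E\mu=0$. Hence
$$D_t=\{2t(1-t)+O(\theta)\}\,\theta^2\chi .$$
By (2) and Lemma 2.1, the exponent of $r_0$ is $(1+o(1))\frac12\sum_\ell\theta_\ell^2\chi_\ell$ when this sum diverges. When the sum is bounded, $r_0$ stays bounded below.

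Put $\lambda_N=\lambda N/n$. Let $\bar\chi(N)=\theta^2\lambda_N/(1-\lambda_N)$ on $L_-$, and $\bar\chi(N)=\Phi(N\theta^2)$ on $L_+$. The function $\Phi$ is continuous and positive, with $\Phi(s)\sim s$ at $0$ and $\Phi(\infty)=1$. So changing $N$ by a factor near one changes $\bar\chi$ by a factor near one, uniformly.

By Theorems 2.2 and 4.1, it suffices to show that $\chi(\mathbf m)\sim\bar\chi(N)$ when both entries of $\mathbf m$ are $(1+o(1))N/2$ and $n/2\le N\le n$. We first treat $\chi^*(N)$, the same quantity for $N$ nodes with independent uniform observed global labels.

**A percolation bound.** Each observation is a noisy binary report of one bit, either $x_jx_{j'}$ or $x_j$. Suppose its success probabilities are $p$ and $q$. Given the other observations, let $\pi$ be the probability that the bit equals $1$, and let $\mu_\pm$ be the conditional means of $x_0$ given the bit. The observation increases $\mathbb E\mu^2$, conditionally, by at most $\zeta\,\pi(1-\pi)(\mu_+-\mu_-)^2$, where
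$$\zeta=\sup_{\pi}\frac{\pi(1-\pi)(p-q)^2}{p_\pi(1-p_\pi)},\qquad p_\pi=\pi p+(1-\pi)q .$$
This bound is exactly the gain from revealing the bit with probability $\zeta$. So we may replace the observations one at a time by such erasure channels.

A global label has $\zeta\le\theta^2$, and an edge of a layer in $L_-$ has $\zeta=(1+o(1))\lambda/n$. Thus $\chi^*$ is at most the probability that revealed edges connect node $0$ to a revealed label. Counting paths gives $\chi^*(N)\le(1+o(1))\bar\chi(N)$ on $L_-$ for $N\le(1+\alpha/2)n$.

Such a connection requires a revealed label and a revealed edge at node $0$. So in every layer $\chi^*(3n)\le Cn\theta^2\min(1,\lambda)$.

**Layers in $L_-$.** Let $\bar p=(p+q)/2$ and $\tilde A_{jj'}=(A_{jj'}-\bar p)(p-q)/\{2\bar p(1-\bar p)\}$. Then
$$\mathbb E[\tilde A_{jj'}\mid x]=\frac\lambda n\,x_jx_{j'},\qquad\mathbb E[\tilde A_{jj'}^2\mid x]=(1+o(1))\frac\lambda n .$$
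Let $F$ be the sum, over self-avoiding paths from $0$ of length between $1$ and $u_0$, of $\theta z_{\rm end}\prod_e\tilde A_e$. Both $\mathbb Ex_0F$ and the diagonal part of $\mathbb EF^2$ equal $(1+o(1))\theta^2\sum_{u=1}^{u_0}\lambda_N^u$.

Consider two distinct paths whose union has $e$ edges and $v$ vertices other than $0$. There are $O(n^v)$ such pairs.

- If the endpoints differ, then $e\ge v$, and the pair contributes $O(\theta^4(\lambda/n)^e)$.
- If the endpoints agree, then $e\ge v+1$, and the pair contributes $O(\theta^2(\lambda/n)^e)$.

Their total is $o(\theta^2\lambda)$. Now use $\chi^*\ge(\mathbb Ex_0F)^2/\mathbb EF^2$ and let $u_0\to\infty$. This gives $\chi^*(N)\sim\bar\chi(N)$.

**Layers in $L_+$.** If $x$ is revealed up to a global sign, the posterior mean becomes
$$\mu'=x_0\tanh\Big(\operatorname{artanh}(\theta)\sum_jx_jz_j\Big).$$
The signs $x_jz_j$ are i.i.d. with mean $\theta$, and are independent of $(x,A)$. Pass to a subsequence on which $N\theta^2$ tends to $0$, to a positive constant, or to $\infty$. Linearization, the central limit theorem and Chebyshev's inequality respectively give $\mathbb E\mu'^2\sim\Phi(N\theta^2)$.

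Theorem 4.2, applied to one layer without flipping, gives an equivariant estimator $\hat x(A)$ with $\mathbb E\mathcal L\to0$. Let $F$ be $\mu'$ with $\hat x$ in place of $x$. Then $0\le\mathbb E\mu'^2-\chi^*\le\mathbb E(\mu'-F)^2$.

After aligning signs, $\hat x_0\ne x_0$ has probability $o(1)$, independently of the signs $x_jz_j$. The two arguments of $\tanh$ differ by a variable with second moment $o(N\theta^2+N^2\theta^4)$. Hence $\mathbb E(\mu'-F)^2=o(N\theta^2)$ if $N\theta^2$ is bounded. If $N\theta^2\to\infty$, both arguments diverge and the difference is $o(1)$. Again $\chi^*(N)\sim\bar\chi(N)$.

**Fixed sizes.** For small fixed $\epsilon>0$, monotonicity and Hoeffding's inequality give
$$\chi^*((1-\epsilon)N)-e^{-c\epsilon^2n}\chi(n,n)\le\chi(\mathbf m)\le(1+o(1))\chi^*((1+\epsilon)N).$$
They also give $\chi(n,n)\le2\chi^*(3n)\le Cn\bar\chi(N)$. Letting $\epsilon\to0$ finishes the proof. ∎

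## Appendix D. Properties of the Information-Theoretic Quantities

**Proof of Lemma 2.1.** Let $\psi(t)=\log\{w^{1-t}w'^t\phi_t(P,Q)\}$, which is convex and nonpositive. Let $t$ minimize it on $[\gamma,1-\gamma]$. By symmetry assume $\psi'(t)\ge0$. Either $\psi'(t)=0$ or $t=\gamma$, so convexity gives $t\psi'(t)\le\gamma\Psi/(1-\gamma)$.

Under the law proportional to $P^{1-t}Q^t$, the variable $U=\log(w'Q/wP)$ has mean $\psi'(t)$ and variance $\psi''(t)$. By Jensen's inequality,
$$\|wP\wedge w'Q\|=e^{-\Psi}\,\mathbb Ee^{-tU-U^-}\ge\exp\Big\{-\frac\Psi{1-\gamma}-\sqrt{\psi''(t)}\Big\}.$$
For $t\in[\gamma,1-\gamma]$ we have $p^{1-t}q^t\log^2(q/p)\le C_\gamma(\sqrt p-\sqrt q)^2$. With (2), this yields
$$\psi''(t)\le\frac{C_\gamma}{c_0}\sum_ih^2(P_i,Q_i)\le\frac{C_\gamma\Psi}{c_0\gamma}.$$
The square-root term is absorbed on replacing $1-\gamma$ by $1-2\gamma$. ∎

**Proof of Lemma 3.1.** Let $F_t(p,q)=(1-t)p+tq-p^{1-t}q^t$, so that $1-\phi_t=\sum F_t$. Put $\xi'=\xi\gamma/3$. We claim that, for some $C'=C'(\gamma,\xi')\ge1$,
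$$F_t(p,q)\le F_t(p',q')+\xi'(\sqrt p-\sqrt q)^2+C'e^2,\qquad e^2=(\sqrt p-\sqrt{p'})^2+(\sqrt q-\sqrt{q'})^2 .\tag{15}$$
Indeed, $F_t(p,q)/(\sqrt p-\sqrt q)^2$ lies in $[0,1]$ and is homogeneous of degree zero. It extends continuously to $t\in[\gamma,1-\gamma]$ and $(p,q)\ne(0,0)$. By uniform continuity, there is $\kappa\in(0,1)$ such that (15) holds without its last term when $e<\kappa|\sqrt p-\sqrt q|$. Otherwise $F_t(p,q)\le e^2/\kappa^2$. This proves the claim.

Write $h=h(P,Q)$, $\hat h=h(\hat P,\hat Q)$ and $\delta^2=h^2(P,\hat P)+h^2(Q,\hat Q)$. Then $\hat h^2\le2h^2+4\delta^2$. Take $\eta=\xi'/(8C')$, and put $\tilde P=(1-\eta)\hat P+\eta\hat Q$ and $\tilde Q=(1-\eta)\hat Q+\eta\hat P$. By convexity, $h^2(\hat P,\tilde P)$ and $h^2(\hat Q,\tilde Q)$ are at most $\eta\hat h^2$. Summing (15) gives
$$\phi_t(\tilde P,\tilde Q)\le\phi_t(P,Q)+2\xi'h^2+C\delta^2 .$$

The function $g=e^{tv}-1$ has the sign of $\hat Q-\hat P$. Hence $\mathbb E_{\hat P}e^{tv}\le\mathbb E_{\tilde P}e^{tv}=\phi_t(\tilde P,\tilde Q)$.

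Also $|g|\le|\hat Q-\hat P|/\{\eta(\hat P+\hat Q)\}$, so $|g|\le1/\eta$ and $\mathbb E_{\hat P}g^2\le2\hat h^2/\eta^2$. Write $P-\hat P=(\sqrt P-\sqrt{\hat P})^2+2\sqrt{\hat P}(\sqrt P-\sqrt{\hat P})$ and apply Cauchy–Schwarz:
$$\mathbb E_Pg-\mathbb E_{\hat P}g\le\delta^2/\eta+2\sqrt2\,\hat h\delta/\eta\le\xi'h^2+C\delta^2 .$$
Since $\gamma h^2\le1-\phi_t$, we obtain $\mathbb E_Pe^{tv}\le(1-\xi)\phi_t+\xi+C\delta^2$. This implies the first assertion, with $C_0=C/\xi$.

Finally, for $\phi\ge c_0$ we have $(1-\xi)\phi+\xi\le\phi\,e^{\gamma(1-\phi)}\le\phi^{1-\gamma}$. ∎

**Proof of Lemma 3.2.** Write $\Theta=\Theta(x)$, and let $\tilde\Theta$ replace each row of $\hat\Theta$ by its center. Taking as centers the most accurate row of each community costs at most $4\|\hat\Theta-\Theta\|_F^2$. Hence $\|\tilde\Theta-\Theta\|_F\le3\|\hat\Theta-\Theta\|_F$.

Call $i$ *bad* if $\|\tilde\Theta_i-\Theta_i\|^2\ge\alpha'n/2$. The number $e$ of bad nodes is at most $18\|\hat\Theta-\Theta\|_F^2/(\alpha'n)$. Rows of $\Theta$ from different communities are at squared distance at least $2\alpha'n$. So good nodes from different communities have different centers.

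If $e<\alpha'n$, every community has a good node, the centers match the communities, and $\mathcal L\le e/n$. Otherwise $\mathcal L\le1\le e/(\alpha'n)$. ∎
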